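# Lifetime of the Time-Local Quantum Trajectory Equation for $N$ Qubits in a Common Bath

Claude

*Autonomous unpublished manuscript*

**Abstract.** The time-local quantum state diffusion (QSD) equation for $N$ collectively decaying qubits rests on an O-operator whose coefficients obey nonlinear equations and can diverge. We determine how long this operator exists, for every $N$ and all excitation numbers. If the bath correlation function is nonnegative in the rotating frame, the lifetime equals the first zero of one scalar function, the single-excitation amplitude. For a resonant Lorentzian bath of coupling $g$ and width $\gamma$, the equation therefore holds at all times if and only if $\gamma^2\ge4Ng^2$. For arbitrary correlation functions, detunings and collective frequency controls, we prove a sufficient condition within a factor of two in $N$ of this exact criterion. In the Lorentzian case it reads $\gamma^2\ge6Ng^2$. Any criterion based only on the norm of the coupling operator requires $\gamma^2\gtrsim N^2g^2$. The same results hold for the exact time-local master equation.

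## I. Introduction

Non-Markovian QSD represents the state of an open system as an average over pure states driven by coloured noise [1,2]. Its equation of motion contains a functional derivative with respect to the past noise. The equation becomes local in time when this derivative can be replaced by a system operator, the O-operator [2,3]. Jing, Zhao, You, Strunz and Yu [4] showed that, for $N$ qubits decaying into a common vacuum bath, the O-operator is a polynomial of degree at most $N-1$ in the noise. Its coefficients satisfy a closed nonlinear system. Exact master equations were later derived from this construction [5].

A closed nonlinear system need not have a global solution. Already for one qubit the coefficient diverges at strong resonant coupling [2,6]. Krönke and Strunz [7] observed that the O-operator exists exactly when the stochastic propagator is invertible. Linear hierarchies [8–10] avoid the inversion by evolving auxiliary states, but do not decide whether it is possible. Recently, Chen *et al.* [11] identified the poles of the O-operator with the zeros of a determinant, for qubits sharing at most one excitation. González and Rivas [12] solved the resonant Lorentzian model for two atoms and studied larger ensembles numerically. They found a reabsorption threshold consistent with $\sqrt N$ scaling. To our knowledge, the range of validity of the full $N$-qubit time-local equation has not been determined.

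The difficulty lies in the highly excited states. A state with one excitation couples to the bath with strength $g\sqrt N$, whereas a half-inverted Dicke state couples with strength about $gN/2$. One might expect the latter to cause a divergence first. We prove that it never does when the correlation function is nonnegative, and that the scale $g\sqrt N$ ensures existence for general correlation functions as well.

Section II defines the model. Section III gives the O-operator in closed form and states the two theorems. Section IV applies them, and Sec. V concludes. The proofs are in Appendices A–C.

## II. The model and its stochastic propagator

We take the model of Ref. [4], including its frequency control:

$$
H_{\rm sys}=\frac{\omega(t)}2\sum_{i=1}^N\sigma_z^{(i)},\qquad L=\sum_{i=1}^N\sigma_-^{(i)},\qquad H_{\rm int}=\sum_{\bf k}\big(g_{\bf k}^*La_{\bf k}^\dagger+g_{\bf k}L^\dagger a_{\bf k}\big).
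$$

The frequency $\omega(t)$ is real and locally integrable. The bath starts in its vacuum and has a continuous correlation function $\alpha_0(t,s)=\sum_{\bf k}|g_{\bf k}|^2e^{-i\omega_{\bf k}(t-s)}$. In the frame rotating with $H_{\rm sys}$, the correlation function becomes

$$
\alpha(t,s)=\alpha_0(t,s)\exp\Big(i\int_s^t\omega(t')\,dt'\Big).
$$

Detuning and control thus change only its phase.

The trajectories are $\psi_t=G_t(z^*)\psi_0$, where $G_0=1$ and [1,2]

$$
\partial_tG_t=Lz_t^*G_t-L^\dagger\int_0^t ds\,\alpha(t,s)\frac{\delta G_t}{\delta z_s^*}.\tag{1}
$$

The reduced state is the noise average $\rho_t=\mathbb E[G_t\rho_0G_t^\dagger]$. An O-operator is a solution of

$$
\frac{\delta G_t}{\delta z_s^*}=O(t,s,z^*)\,G_t .\tag{2}
$$

With $\bar O=\int_0^t\alpha(t,s)O\,ds$, it gives the time-local equation

$$
\partial_t\psi_t=(Lz_t^*-L^\dagger\bar O)\psi_t.\tag{3}
$$

In Ref. [4], $O$ is obtained from the consistency condition

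$$
\partial_tO=[Lz_t^*-L^\dagger\bar O,O]-L^\dagger\frac{\delta\bar O}{\delta z_s^*},\qquad O(s,s,z^*)=L .
$$

Any solution of this condition satisfies Eq. (2). Indeed, if $G_t$ is defined by Eq. (3), both sides of Eq. (2) obey the same linear differential equation in $t$ and agree at $t=s$.

We define the **lifetime** $T_*$ as the supremum of all $T$ for which Eq. (2) has a solution continuous on $0\le s\le t<T$.

Let $|j,n\rangle$ be the state $n$ steps above the bottom of a multiplet of total spin $j$. Here $2j=N,N-2,\dots$ and $0\le n\le2j$, and we suppress the multiplicity label. For fixed $j,n$ put

$$
\nu=2j-n+1,\qquad h_k=(n-k)(\nu+k).
$$

Then $L^\dagger L^{k+1}|j,n\rangle=h_kL^k|j,n\rangle$.

For a set of times $S=\{s_1,\dots,s_k\}$, let $\int_kz_S^*$ denote integration against $z_{s_1}^*\cdots z_{s_k}^*$ over $0<s_1<\dots<s_k<t$. Equation (1) is solved by

$$
G_t|j,n\rangle=\sum_{k=0}^n\int_kz_S^*\,\Phi_{jn}(t;S)\,L^k|j,n\rangle,\tag{4}
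$$

where the scalar amplitudes satisfy the linear Volterra system

$$
\begin{gathered}
\partial_t\Phi_{jn}(t;S)=-h_{|S|}\int_0^tds\,\alpha(t,s)\,\Phi_{jn}(t;S\cup\{s\}),\\
\Phi_{jn}(t;S\cup\{t\})=\Phi_{jn}(t;S),\qquad \Phi_{jn}(0;\emptyset)=1 .
\end{gathered}\tag{5}
$$

This is the hierarchy of Refs. [8–10] written in the Dicke basis. It is finite because $h_n=0$, and it has a unique solution for all times. We write

$$
u_{jn}(t)=\Phi_{jn}(t;\emptyset),\qquad \varphi_{jn}(t;S)=\Phi_{jn}(t;S)/u_{jn}(t).
$$

Thus $u_{jn}$ is the survival amplitude of $|j,n\rangle$ with the bath in its vacuum.

## III. Existence of the O-operator for $N$ qubits

We first specialize the formula $O=(\delta G/\delta z^*)G^{-1}$ of Ref. [7].

**Proposition.** *The lifetime $T_*$ is the first time at which some $u_{jn}$ vanishes. For $t<T_*$,*

$$
O(t,s,z^*)|j,n\rangle=\sum_{k=0}^{n-1}\int_kz_S^*\,p_{jn}(t,s;S)\,L^{k+1}|j,n\rangle,
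$$

$$
p_{jn}(t,s;S)=\sum(-1)^r\,\varphi_{jn_r}(t;B_0\cup\{s\})\prod_{l=1}^r\varphi_{jn_{l-1}}(t;B_l).\tag{6}
$$

*The sum runs over ordered decompositions $S=B_0\sqcup B_1\sqcup\dots\sqcup B_r$ with $r\ge0$ and $B_1,\dots,B_r$ nonempty, and $n_l=n-|B_1|-\dots-|B_l|$.*

*The time $T_*$ is also the first at which the map $\rho_0\mapsto\rho_t$ is not invertible. Hence a time-local master equation with continuous generator exists on $[0,T_*)$ and on no longer initial interval.*

At noise order $k$ there is one coefficient for each pair $(j,n)$ with $k<n\le2j$. There are $\lfloor(N-k+1)^2/4\rfloor$ such pairs, in agreement with Table I of Ref. [4].

Our main results locate the first zero of the amplitudes $u_{jn}$.

**Theorem 1 (exact lifetime).** *Let $\alpha(t,s)=a(t-s)$ for $t\ge s$, where $a\ge0$ is not identically zero. Let $c$ solve*

$$
\dot c(t)=-N\int_0^ta(t-s)\,c(s)\,ds,\qquad c(0)=1,\tag{7}
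$$

*and let $T_c\in(0,\infty]$ be its first zero. Then $T_*=T_c$. For $t<T_c$ and all $j,n,S$,*

$$
c(t)^{n(2j-n+1)/N}\le u_{jn}(t)\le1,\qquad 0<\varphi_{jn}(t;S)\le\prod_{s\in S}\frac{c(s)}{c(t)}.\tag{8}
$$

*The O-operator exists for all times if and only if*

$$
N\int_0^\infty a(\tau)e^{\lambda\tau}d\tau\le\lambda\quad\text{for some }\lambda>0.\tag{9}
$$

Since $c=u_{N/2,1}$, the inequality $T_*\le T_c$ follows from the familiar single-excitation solution. The new statement is that no other sector becomes singular earlier.

**Theorem 2 (arbitrary bath and control).** *Let $0<T\le\infty$, and suppose $|\alpha(t,s)|\le a(t-s)$ for all finite $0\le s\le t\le T$. Suppose that, for some $\lambda>0$, the numbers*

$$
W=\int_0^Ta(\tau)e^{\lambda\tau}d\tau,\qquad V=\int_0^T\tau\,a(\tau)e^{\lambda\tau}d\tau
$$

*satisfy*

$$
2NV\le1,\qquad 2NW\le\lambda\big(1+\sqrt{1-2NV}\big).\tag{10}
$$

*Then, for all finite $t\le T$ and all $j,n,S$,*

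$$
|u_{jn}(t)|\ge e^{-n\lambda t},\qquad|\varphi_{jn}(t;S)|\le\prod_{s\in S}e^{\lambda(t-s)}.\tag{11}
$$

*In particular $T_*\ge T$. A number $\lambda$ satisfying Eq. (10) exists whenever*

$$
2N\int_0^Ta(\tau)e^{\lambda'\tau}d\tau\le\lambda'\quad\text{for some }\lambda'>0.\tag{12}
$$

For $T=\infty$, Eq. (12) is the exact criterion (9) with $N$ replaced by $2N$. So if the time-local equation holds forever for $2N$ qubits with kernel $a$, it holds forever for $N$ qubits with every kernel of modulus at most $a$.

Inserting Eq. (8) or Eq. (11) into Eq. (6) bounds the coefficients at every noise order. For example, the noise-free part of $\bar O$ acts on $|j,n\rangle$ as $F_{jn}(t)L$. Theorem 2 gives $|F_{jn}(t)|\le W$, uniformly in $t$, $j$ and $n$.

## IV. Applications and discussion

Consider a Lorentzian bath, for which

$$
|\alpha(t,s)|=g^2e^{-\gamma|t-s|}.
$$

The Ornstein–Uhlenbeck noise of Ref. [4] has $g^2=\gamma/2$ and is resonant at $\omega=0$.

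On resonance, Eq. (7) becomes $\ddot c+\gamma\dot c+Ng^2c=0$ with $\dot c(0)=0$. Theorem 1 gives $T_*=\infty$ for $\gamma^2\ge4Ng^2$. Otherwise,

$$
T_*=\frac{\pi-\arctan(2\Omega/\gamma)}{\Omega},\qquad\Omega=\sqrt{Ng^2-\gamma^2/4}.\tag{13}
$$

For arbitrary detuning and control, take $\lambda=\gamma/3$ in Theorem 2. Then $W=3g^2/(2\gamma)$ and $V=9g^2/(4\gamma^2)$. At $\gamma^2=6Ng^2$ we have $2NV=3/4$ and $2NW=\gamma/2=3\lambda/2$, so Eq. (10) holds. It then holds for every smaller $g$.

These thresholds cannot be obtained from the norm $\|L\|^2=\lfloor(N+1)^2/4\rfloor$. A single resonant transition whose coupling operator has this norm is singular whenever $\gamma^2<4\|L\|^2g^2$. Table I compares the three conditions.

| Setting | Condition for $T_*=\infty$ | For $g^2=\gamma/2$ |
|---|---|---|
| Resonance (necessary and sufficient) | $\gamma^2\ge4Ng^2$ | $\gamma\ge2N$ |
| Any detuning and control (sufficient) | $\gamma^2\ge6Ng^2$ | $\gamma\ge3N$ |
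| Required by any criterion using only the norm of $L$ | $\gamma^2\ge4\lfloor(N+1)^2/4\rfloor g^2$ | $\gamma\ge2\lfloor(N+1)^2/4\rfloor$ |

*Table I. Global existence of the O-operator in a Lorentzian bath.*

For the three-qubit model of Ref. [4] at $\omega=0$, the O-operator is finite at all times exactly when $\gamma\ge6$. For $\gamma\ge9$ it is finite under every sequence of frequency pulses.

Theorem 2 also applies when the bath memory does not decay. Every bath satisfies $|\alpha(t,s)|\le g^2$ with $g^2=\alpha_0(0,0)$. Take $T=1/(2g\sqrt N)$ and $\lambda'=1/T$. The left side of Eq. (12) is then $(e-1)/(2T)<\lambda'$. Hence

$$
T_*\ge\frac1{2g\sqrt N}
$$

for every spectral density of finite total weight and every control. A single resonant mode has $T_*=\pi/(2g\sqrt N)$, so this bound is optimal up to the constant.

A finite lifetime signals a failure of the time-local description only. The amplitudes in Eq. (5), and hence the physical state, remain regular. Our threshold also differs from that of Ref. [12], which concerns the sign of the emitted intensity for one initial state.

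## V. Conclusion and outlook

We have determined the range of validity of the $N$-qubit time-local QSD equation exactly for nonnegative correlation functions. For general correlation functions we have proved an existence condition with the optimal scaling in $N$. Both results cover all $2^N$ states and carry over to the time-local master equation.

Two questions remain open. We do not know whether the factor 2 in Eq. (12) can be removed, which would mean that resonance is always the worst case. Our proofs also use conservation of total spin, so they do not cover unequal qubit frequencies or couplings.

## Appendix A: The Proposition and an expansion in intervals

**Proof of the Proposition.** Let $D_t=G_t(0)$, which is diagonal with entries $u_{jn}(t)$. If none of them vanishes, Eq. (4) reads $G_t=(1+Y)D_t$, where

$$
Y|j,n\rangle=\sum_{k\ge1}\int_kz_S^*\,\varphi_{jn}(t;S)L^k|j,n\rangle .
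$$

Since $Y$ lowers $n$, we have $Y^{N+1}=0$. The unique solution of Eq. (2) is therefore

$$
O=\frac{\delta Y}{\delta z_s^*}\sum_{r=0}^N(-Y)^r .
$$

Multiplying out and distributing the integration times among the factors gives Eq. (6).

Conversely, suppose a continuous O-operator exists up to time $t$. At $z^*=0$, Eq. (1) becomes $\dot D=-L^\dagger\bar O\,D$. Liouville's formula then gives $\det D_t\ne0$.

Finally, $\mathbb E[G_t\rho G_t^\dagger]$ equals $D_t\rho D_t^\dagger$ plus terms that strictly lower the sum of the ket and bra excitation numbers. The map is thus triangular, and it is invertible exactly when $D_t$ is. While it is invertible, its logarithmic derivative is a continuous generator. Liouville's formula excludes a continuous generator that reaches $T_*$. ∎

We now expand the amplitudes. Fix $j$, $n\ge1$, $t$ and $S=\{s_1,\dots,s_k\}$ with $k\le n$. (The case $n=0$ is trivial.) Call $(s_1,t],\dots,(s_k,t]$ the *external* intervals. Then

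$$
\Phi_{jn}(t;S)=\sum_{q\ge0}\ \int\limits_{\substack{t_1<\dots<t_q<t\\0<r_l<t_l}}\ \prod_{l=1}^q\big[-\alpha(t_l,r_l)\,h_{k_l}\,dr_l\,dt_l\big].\tag{A1}
$$

Here $k_l$ counts the other intervals that contain $t_l$, both internal ones $(r_m,t_m)$ and external ones.

If more than $n$ intervals overlap at some time, then some $k_l$ equals $n$ and the term vanishes. In all other terms $0<h_{k_l}\le N^2$, so the series converges absolutely.

To verify Eq. (A1), differentiate in $t$. This sets $t_q=t$, produces the factor $-\alpha(t,r_q)h_{|S|}$, and makes the last interval external. The conditions in the second line of Eq. (5) are immediate. Uniqueness then gives Eq. (A1).

Next, colour the intervals with $n$ colours so that overlapping intervals have different colours. Give $(s_i,t]$ colour $i$, and colour the internal intervals in decreasing order of their right ends. The previously coloured intervals that meet $(r_l,t_l)$ are exactly the $k_l$ intervals containing $t_l$. Their colours are distinct, so there are $n-k_l$ choices. Since $h_k=(n-k)(\nu+k)$, we obtain the following representation.

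**Lemma.** *$\Phi_{jn}(t;S)$ is the sum and integral over all properly coloured families of intervals, in which each internal interval has weight*

$$
-\alpha(t_l,r_l)\,(\nu+k_l).\tag{A2}
$$

## Appendix B: Proof of Theorem 1

**Step 1: the scalar equation.** Positivity criteria of the type (9) are classical [13]. We give a short proof because we also need a monotonicity property.

On $[0,T_c)$, the rate $\kappa=-\dot c/c\ge0$ satisfies

$$
\kappa(t)=\mathcal F[\kappa](t):=N\int_0^td\tau\,a(\tau)\exp\Big(\int_{t-\tau}^t\kappa\Big).
$$

The map $\mathcal F$ preserves order, and it maps nonnegative nondecreasing functions to functions of the same kind. Its iterates starting from $0$ increase. On any interval $[0,T)$ where they are locally bounded, their limit $\tilde\kappa$ is a fixed point. Then $\exp(-\int_0^t\tilde\kappa)$ solves Eq. (7) and so equals $c$.

On $[0,T_c)$ the iterates are bounded by $\kappa$, which shows that **$\kappa$ is nondecreasing**. If Eq. (9) holds, they are bounded by $\lambda$ on $[0,\infty)$, so $T_c=\infty$.

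Conversely, let $T_c=\infty$. Choose $\delta>0$ and $R$ with $m=N\int_{2\delta}^Ra>0$. Since $c$ is nonincreasing, for $t\ge R$ we have

$$
c(t)\ge-\int_t^{t+\delta}\dot c\ \ge\ \delta m\,c(t-\delta).
$$

Hence $\delta\,\kappa(t-\delta)\le-\ln(\delta m)$, and $\kappa$ increases to a finite limit $\lambda>0$. Monotone convergence in $\kappa=\mathcal F[\kappa]$ gives Eq. (9) with equality.

**Step 2: a series with nonnegative terms.** Call a colour *free* at a given time if none of its intervals contains that time. When an internal interval of colour $i$ ends, exactly $n-1-k_l$ other colours are free. Its weight (A2) can therefore be written as

$$
-Na+(N-2j)\,a+\sum_{i'\ne i}a\,\mathbf 1[\,i'\text{ is free at }t_l\,],\qquad a=a(t_l-r_l).\tag{B1}
$$

This splitting corresponds to the Dyson–Maleev representation of a spin [14]. Only its first term is negative, and we will sum that term to all orders.

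Expand the product of the weights (B1). Absolute convergence permits any rearrangement. An interval that takes the first term is *unmarked*. Any other interval defines an *event* at its right end. The event has label $(i,i)$ for the second term of Eq. (B1) and label $(i,i')$ for the third.

Fix the times and labels of all events. The sums over the different colours then factorize. The internal intervals of colour $i$ lie in $[0,b_i]$, where $b_i=s_i$ for $i\le k$ and $b_i=t$ otherwise. The events involving colour $i$ must precede $b_i$, and they cut $[0,b_i]$ into pieces. No interval of colour $i$ crosses a cut. There are two kinds of piece.

- A piece of length $x$ that ends at $b_i$, or at an event with label $(i',i)$, $i'\ne i$, contains only disjoint unmarked intervals. Their sum is the iteration series of Eq. (7), namely $c(x)$.
- A piece of length $x$ that ends at an event whose first label is $i$ finishes with a marked interval. It contributes $\int_0^xa(x-r)c(r)\,dr=-\dot c(x)/N$.

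Consequently,

$$
\Phi_{jn}(t;S)=\sum_{q\ge0}\int_{t_1<\dots<t_q}\ \sum_{\text{labels}}(N-2j)^{q_0}\prod_{\text{pieces}}\Big(c\ \text{ or }-\frac{\dot c}N\Big),\tag{B2}
$$

where $q$ now counts events and $q_0$ counts those with a label of the form $(i,i)$.

For $t<T_c$, every factor in Eq. (B2) is nonnegative. The term $q=0$ equals $c(t)^{n-k}\prod_ic(s_i)>0$. Thus every amplitude $\Phi_{jn}(t;S)$ is positive before $T_c$. Since $u_{N/2,1}=c$, the Proposition gives $T_*=T_c$.

**Step 3: the bounds.** Every list of events in the series for $\Phi_{jn}(t;S)$ also occurs in the series for $u_{jn}(t)$. The two terms differ only in the last pieces of the colours $i\le k$.

Let $r$ be the time of the last event involving colour $i$, with $r=0$ if there is none. The corresponding factors are $c(s_i-r)$ and $c(t-r)$. Because $\kappa$ is nondecreasing,

$$
\frac{c(s_i-r)}{c(t-r)}=\exp\int_{s_i-r}^{t-r}\kappa\ \le\ \exp\int_{s_i}^t\kappa=\frac{c(s_i)}{c(t)} .
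$$

The remaining terms of $u_{jn}$ are nonnegative, which proves the bound on $\varphi_{jn}$. Equation (5) now gives

$$
0\le-\frac{\dot u_{jn}}{u_{jn}}=h_0\int_0^ta(t-s)\,\varphi_{jn}(t;\{s\})\,ds\le\frac{h_0}N\,\kappa(t).
$$

Integrating, with $h_0=n(2j-n+1)$, completes the proof of Eq. (8). ∎

## Appendix C: Proof of Theorem 2

We turn the Lemma into a gas of non-overlapping trees. We then bound ratios of partition functions by induction, following the method of Gruber and Kunz and of Dobrushin [15]; see also Ref. [16]. We may assume $W,V>0$.

**Step 1: constants.** Put $A=\nu V$ and $B=(n-1)V$, so that $A+B=2jV\le NV\le1/2$. Define

$$
R=1-\sqrt{1-2(A+B)+(A-B)^2},\qquad P=\frac{R+A-B}2,\qquad Q=\frac{R-A+B}2 .
$$

Then $|A-B|\le R\le1$, so $0\le P,Q\le3/4$. Direct substitution gives $P(1-Q)=A$ and $Q(1-P)=B$. With $\mu=1/(1-P)$, these relations and Eq. (10) give

$$
\frac{\nu V}{1-Q}=P,\qquad(n-1)\mu V=Q,\qquad \frac WV(P+Q)\le\frac WV\big(1-\sqrt{1-2NV}\big)\le\lambda .\tag{C1}
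$$

**Step 2: discretization.** Fix $0<\theta<\theta'<1$ and replace $\alpha$ by $\theta\alpha$. We let $\theta\to1$ at the end.

Divide $[0,t]$ into $K$ cells of length $\epsilon$. Let $\Lambda_0$ be the array of sites with $n$ rows (colours) and $K$ columns (cells). A *segment* is a set of consecutive sites in one row. For a range of columns $J=[x,y]$, let $w_J$ be the integral of $\theta\alpha(t',r)$ over $r<t'$, with $r$ in cell $x$ and $t'$ in cell $y$.

The number $|J|$ of columns satisfies $\epsilon|J|\le t'-r+2\epsilon$. The sum of $|w_J|e^{\lambda\epsilon|J|}$ over ranges with a given left end, or a given right end, is therefore at most $\theta e^{2\lambda\epsilon}\epsilon W$. The sum over ranges containing a given column is at most $\theta e^{2\lambda\epsilon}(V+\epsilon W)$. For small $\epsilon$ we thus have

$$
\sum_{J\text{ with a given left (or right) end}}|w_J|e^{\lambda\epsilon|J|}\le\theta'\epsilon W,\qquad\sum_{J\ni x}|w_J|e^{\lambda\epsilon|J|}\le V.\tag{C2}
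$$

Set $\beta=\epsilon WP/V$, and take $\epsilon$ small enough that $1-\theta'\beta\ge e^{-\beta}$. By Eq. (C1),

$$
\beta+(n-1)\mu\epsilon W\le\lambda\epsilon .\tag{C3}
$$

Order segments by their right ends, breaking ties by colour. For $\Lambda\subseteq\Lambda_0$, let $Z(\Lambda)$ be the sum over all families of disjoint segments in $\Lambda$, where a segment $\sigma$ with range $J$ has weight $-w_J(\nu+k_\sigma)$. Here $k_\sigma$ counts the later segments that cover the last column of $\sigma$.

Define $Z_S$ in the same way on $\Lambda_0$, with $k$ additional fixed external segments. The $i$th runs in row $i$ from the cell of $s_i$ to column $K$. External segments have weight 1 and come last in the order.

These sums are the series of the Lemma, with every interval rounded outward to whole cells. For almost every family of intervals, rounding changes neither the overlaps nor the order once $\epsilon$ is small. Since $\nu+k_\sigma\le N$, dominated convergence gives

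$$
Z(\Lambda_0)\to u_{jn}(t),\qquad Z_S\to\Phi_{jn}(t;S)\qquad(\epsilon\to0)
$$

for the kernel $\theta\alpha$.

**Step 3: trees.** Expand each factor $\nu+k_\sigma$. The segment $\sigma$ either becomes a *root*, with weight $\nu$, or chooses one of the $k_\sigma$ segments as its *parent*. Parents are later than their children, so the result is a forest.

A tree $\Gamma$ has weight $\zeta(\Gamma)=\nu\prod_{\sigma\in\Gamma}(-w_{J_\sigma})$. The only constraint between different trees is that they occupy disjoint sites. For any site $p\in\Lambda$, it follows that

$$
Z(\Lambda)=Z(\Lambda\setminus p)+\sum_{\Gamma\subseteq\Lambda,\ \Gamma\ni p}\zeta(\Gamma)\,Z(\Lambda\setminus\Gamma).\tag{C4}
$$

We need two counting estimates. In both, a descendant or ancestor with range $J$ is given the positive weight $\mu|w_J|e^{\beta|J|}$.

*Descendants.* The total weight of all possible systems of descendants of a segment with range $J$ is at most

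$$
\exp\big[(n-1)\mu\epsilon W|J|\big].\tag{C5}
$$

We prove this by induction on the depth. A child has one of $n-1$ colours and ends in one of $|J|$ columns. Each such choice holds at most one child. By the induction hypothesis and Eqs. (C2) and (C3), that child and its descendants have total weight at most $\mu\epsilon W$. The product over all choices is at most $(1+\mu\epsilon W)^{(n-1)|J|}$, which gives Eq. (C5).

*Ancestors.* A parent has one of $n-1$ colours and covers a given column. Including its other descendants, the sum over parents is at most $(n-1)\mu V=Q$. Chains of ancestors of all lengths, together with the root factor, therefore contribute at most $\nu/(1-Q)$.

Now decompose a tree through $p$ into the segment containing $p$, its chain of ancestors, and the side branches. Let $|\Gamma|$ be its number of segments. The two estimates give

$$
\sum_{\Gamma\subseteq\Lambda,\ \Gamma\ni p}|\zeta(\Gamma)|\,\mu^{|\Gamma|-1}\prod_{\sigma\in\Gamma}e^{\beta|J_\sigma|}\le\frac{\nu}{1-Q}\sum_J|w_J|e^{\lambda\epsilon|J|},\tag{C6}
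$$

where $J$ runs over the ranges of segments in $\Lambda$ that contain $p$. By Eqs. (C1) and (C2), the right side is at most $P$.

Call $p$ *exposed* if one of its two neighbours in its row is not in $\Lambda$. In that case $J$ must begin or end at $p$, and the right side of Eq. (C6) is at most $\nu\theta'\epsilon W/(1-Q)=\theta'\beta$.

**Step 4: induction.** We claim that $Z(\Lambda)\ne0$ for every $\Lambda$, and that

$$
\frac{|Z(\Lambda\setminus p)|}{|Z(\Lambda)|}\le\begin{cases}\mu&\text{for every }p\in\Lambda,\\ e^\beta&\text{if }p\text{ is exposed.}\end{cases}\tag{C7}
$$

We use induction on $|\Lambda|$, starting from $Z(\emptyset)=1$.

For a tree $\Gamma\ni p$, pass from $\Lambda\setminus p$ to $\Lambda\setminus\Gamma$ by deleting one site at a time. In the segment containing $p$, delete outward from $p$, so that each site is exposed when it is deleted. In every other segment, delete one site first and then proceed outward. The induction hypothesis gives

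$$
|Z(\Lambda\setminus\Gamma)|\le|Z(\Lambda\setminus p)|\,\mu^{|\Gamma|-1}\prod_{\sigma\in\Gamma}e^{\beta|J_\sigma|}.
$$

Equations (C4) and (C6) now yield $|Z(\Lambda)|\ge(1-P)|Z(\Lambda\setminus p)|$. If $p$ is exposed, the factor $1-P$ may be replaced by $1-\theta'\beta\ge e^{-\beta}$. This proves the claim.

**Step 5: the bounds.** Delete each row of $\Lambda_0$ starting from its right end. Every deleted site is exposed, so

$$
|Z(\Lambda_0)|\ge e^{-\beta nK}\ge e^{-n\lambda t}.
$$

For $Z_S$, first fix the descendants of the external segments. The remaining trees sum to $Z$ of the unoccupied sites. Delete the external segments from their right ends, and delete their descendants as in Step 4. Equations (C7), (C5) and (C3) give

$$
|Z_S|\le|Z(\Lambda_0)|\prod_{i=1}^ke^{\lambda\epsilon|J_i|},
$$

where $J_i$ is the range of the $i$th external segment.

Let $\epsilon\to0$, so that $\epsilon|J_i|\to t-s_i$, and then let $\theta\to1$. The series (A1) is continuous in $\theta$, so Eq. (11) follows. The Proposition gives $T_*\ge T$.

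Finally, assume Eq. (12) and regard $W$ as a function of $\lambda$. The function $2NW(\lambda)-\lambda$ is continuous on $[0,\lambda']$, positive at $0$, and nonpositive at $\lambda'$. At its first zero, $2NW=\lambda$, and its left derivative $2NV-1$ is nonpositive. Both conditions in Eq. (10) hold there. ∎
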